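\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\newcommand{\define}[1]{\textbf{\boldmath #1}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\degg}{\mathsf{deg}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Localizations independent of Homotopy Type Theory]{Hypercompletion and Homology Localization are Independent of Homotopy Type Theory}
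\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Homotopy Type Theory cannot construct hypercompletions or Bousfield's homology localizations, even for simply connected types, and even when localizations at all small families of maps are available.
We also prove that it cannot construct the modality of acyclic maps, even with Whitehead's principle.
The proofs use models whose first universe acquires new types over an open subtopos.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The classical way to localize an arbitrary space is to invert the maps that induce isomorphisms in homology with coefficients in a ring $R$ \cite{Bou}.
On nilpotent spaces, this gives localization away from a set of primes and completion at a prime.
Two other constructions are of the same kind.
Quillen's plus construction inverts the acyclic maps.
Hypercompletion inverts the $\infty$-connected maps, and is the standard way to recover Whitehead's theorem where it fails.
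All three exist in every $\infty$-topos \cite[Sections~5.5.4 and~6.5.2]{HTT}, \cite{Hoy}.

In Homotopy Type Theory one can localize at any small family of maps \cite{RSS}, and at certain large families whose local types are truncated \cite{Chr}.
The theory of localization away from sets of numbers uses a small family, the degree maps of the circle \cite{CORS}.
Scoccola extended this theory to nilpotent types \cite{Sco}.
He showed that truncated nilpotent types are local for cohomology isomorphisms, and that cohomology isomorphisms between nilpotent types are $\infty$-connected.
His fracture square for nilpotent types needs a truncation hypothesis.
The classical tools for going beyond truncated nilpotent types are the three localizations above, and each is defined by a large class of maps.
To our knowledge, it has remained open whether any of them can be constructed in type theory.
See \cite[Section~3]{RSS} for hypercompletion; the problem for acyclic maps is posed in \cite{BdJR}.

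In this paper we prove that none of them can.
In Section~\ref{sec:local} we recall the definitions, and note that the results of \cite{Sco} give homology localizations of truncated nilpotent types when $R\subseteq\Q$.
In Section~\ref{sec:models} we build the models.
Our main result is in Section~\ref{sec:hyper}: there is a model containing a simply connected type that admits no $R$-cohomology isomorphism to a hypercomplete type (Theorem~\ref{thm:main}).
This rules out hypercompletion and homology localization at once (Corollary~\ref{cor:main}).
In Section~\ref{sec:plus} we give a model of Whitehead's principle in which the classifying type of a group has no plus construction (Theorem~\ref{thm:plus}).

Both proofs follow one plan.
We attach a type to an ordered set $D$, in such a way that an $\infty$-connected or acyclic type maps to it nontrivially if $D$ has a nonempty subset with no minimal element.
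A construction carried out in the first universe only sees a bounded part of $D$.
We arrange that every bounded part is well ordered, while a subset with no minimal element appears when the universe grows.

Several ingredients come from elsewhere.
Comparing sheaves on sites of different sizes is familiar from condensed mathematics \cite{Sch}.
Toposes built from reduced powers appear in \cite{Moe}, and toposes with large sites are used for an independence result in \cite{Rob}.
Gluing models of type theory is standard \cite{Shu15}.
Section~\ref{sec:hyper} uses Verdier's hypercovering argument \cite{DHI}.
Section~\ref{sec:plus} uses the acyclicity argument for binate groups \cite{BDH,Var,Ber} and the complete wreath products of \cite{KK}.

\subsection{Conventions and Background}

By Homotopy Type Theory we mean the type theory of \cite{UFP} with univalent universes $\UU_0,\UU_1,\dots$, each closed under the following \define{type formers}: finite types, $\N$, $\Sigma$, $\Pi$, identity types, $W$-types, pushouts, and localizations at families of maps \cite{RSS}.
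As in \cite{Sco}, we do not assume propositional resizing, excluded middle or choice.

Section~\ref{sec:local} takes place in type theory.
The remaining sections take place in ZFC with arbitrarily large inaccessible cardinals.
We use the standard interpretation of type theory in an $\infty$-topos \cite{Shu19,LS}, in which the universes classify the relatively $\lambda_n$-compact maps for sufficiently large inaccessible cardinals $\lambda_0<\lambda_1<\cdots$.
As in \cite{CORS}, we take this interpretation to include the closure of the universes under the higher inductive types above.
Nothing changes if that closure is only required up to equivalence.

Throughout, $R$ is one of the rings $\Z$, $\Q$, $\Z[1/p]$, $\Z_{(p)}$, $\Z/p$.
In the models we only use that $R$ is a constant sheaf of nonzero countable rings.

\section{Local types}\label{sec:local}

In this section we define the three localizations and record the properties that our models will refute.
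All types and modules are in $\UU_0$.
A type $Y$ is \define{$A$-null} if the map $Y\to(A\to Y)$ is an equivalence.

\begin{defn}
A type is \define{$\infty$-connected} if all of its truncations are contractible.
A type is \define{hypercomplete} if it is $A$-null for every $\infty$-connected type $A$.
\end{defn}

\begin{defn}
A map $f:A\to B$ is an \define{$R$-cohomology isomorphism} if
\[ f^*:(B\to K(M,n))\to(A\to K(M,n)) \]
is an equivalence for every $R$-module $M$ and every $n:\N$.
A type $Y$ is \define{$R$-local} if $f^*:(B\to Y)\to(A\to Y)$ is an equivalence for every such $f$.
\end{defn}

For $R=\Z$ and pointed, connected types, these are the cohomology isomorphisms of \cite[Section~3]{Sco}.
For spaces, they are the maps inducing isomorphisms in $R$-homology.

\begin{defn}
A type is \define{acyclic} if its suspension is contractible, and a map is acyclic if its fibers are.
A type is \define{plus-local} if it is $A$-null for every acyclic type $A$.
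\end{defn}

A \define{hypercompletion} of $X$ is a map $\eta:X\to Y$ to a hypercomplete type such that $\eta^*:(Y\to Z)\to(X\to Z)$ is an equivalence for all hypercomplete $Z$.
We define an \define{$R$-localization} and a \define{plus construction} in the same way, using $R$-local and plus-local types.
If the acyclic maps are the left class of a modality, then every type has a plus construction.

\begin{lem}\label{lem:units}
If $\eta:X\to Y$ is a hypercompletion or an $R$-localization, then $Y$ is hypercomplete and $\eta$ is an $R$-cohomology isomorphism.
If $\eta$ is a plus construction, then $\eta$ is acyclic.
\end{lem}

\begin{proof}
Each $K(M,n)$ is $R$-local by definition, and hypercomplete because it is truncated.
So $\eta$ is an $R$-cohomology isomorphism in the first two cases.
If $A$ is $\infty$-connected, then $A\to\mathbf 1$ is an $R$-cohomology isomorphism, so $R$-local types are hypercomplete.

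Plus-local types are closed under $\Sigma$, so a plus construction also has the dependent universal property for families of plus-local types.
All identity types are plus-local \cite[Section~2]{BdJR}.
Hence $(f=g)\to(f\eta=g\eta)$ is an equivalence for all $f,g:Y\to Z$.
So $\eta$ is an epimorphism, and the epimorphisms are the acyclic maps \cite[Section~2]{BdJR}.
\end{proof}

Corollary~\ref{cor:main} will show that the following statement is unprovable without its truncation hypothesis.

\begin{prop}\label{prop:truncated}
Let $S$ enumerate a set of positive integers, and let $R=\Z[S^{-1}]$.
If $X$ is truncated and nilpotent, then $X\to L_{\degg(S)}X$ is an $R$-localization.
\end{prop}

\begin{proof}
For an $R$-module $M$, the type $K(M,n)$ is $\degg(S)$-local \cite[Section~4]{CORS}, so the map is an $R$-cohomology isomorphism.
By \cite[Section~4.2]{Sco}, $L_{\degg(S)}X$ is merely obtained from a point by taking, finitely many times, the fiber of a map to some $K(M,n)$ with $M$ an $R$-module.
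Since $R$-local types are closed under fibers, $L_{\degg(S)}X$ is $R$-local.
\end{proof}

\section{Models with a growing universe}\label{sec:models}

In this section we construct the models used for both theorems.
In Section~\ref{sec:sites} we define a small and a large $\infty$-topos, and show that the type formers agree in them.
In Section~\ref{sec:gluing} we glue the two.
In Section~\ref{sec:powers} we describe the covers that are present only in the large one.

\subsection{Sheaves on large sites}\label{sec:sites}

Fix inaccessible cardinals $\kappa<\lambda$.
Let $\cA$ be the category of models of a countable, finitary, essentially algebraic theory.
It is locally finitely presentable, and its products and filtered colimits are computed on underlying sets.
For an uncountable regular cardinal $\mu$, let $\cA_\mu$ be the full subcategory of models of cardinality less than $\mu$.
Fix a countable set $J$ of maps between finitely presentable models, none of whose domains maps to the initial model.

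\begin{defn}
A \define{$J$-cover} is a finite composite of pushouts of maps in $J$.
A map $\Gamma\to\Gamma'$ in $\cA_\lambda$ is \define{$\kappa$-split} if it is a $\kappa$-filtered colimit, under $\Gamma$, of split monomorphisms $\Gamma\to\Gamma_s$.
\end{defn}

Both classes are stable under pushout.
For uncountable regular $\mu\le\kappa$, let $\cP_\mu$ be the $\infty$-topos of sheaves on $\cA_\mu^{\mathrm{op}}$ for the topology generated by the $J$-covers, and put $\cP=\cP_\kappa$.
Let $\cE$ be the $\infty$-topos of sheaves on $\cA_\lambda^{\mathrm{op}}$ for the topology generated by the $J$-covers and the $\kappa$-split maps.
Thus sheaves are covariant functors to spaces that satisfy \v Cech descent for the generating covers.

We write $y(P)$ for the sheafification of $\mathrm{Hom}(P,-)$, and call it representable.
A map in $\cP_\mu$ is \define{$\mu$-small} if its pullback to every representable is $\mu$-compact.
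Every $F\in\cP_\mu$ extends uniquely to a functor on $\cA$ that preserves $\mu$-filtered colimits, which we also call $F$.

\begin{lem}\label{lem:extension}
Extension defines fully faithful functors $\cP_\mu\to\cP$ and $i:\cP\to\cE$.
The first preserves colimits, $\mu$-small limits, and dependent products along $\mu$-small maps.
The second does the same with $\kappa$ in place of $\mu$.
If $J$ is empty, then $i$ takes values in hypercomplete objects.
\end{lem}

\begin{proof}
Let $F\in\cP_\mu$, with $\mu\le\kappa$.
A $J$-cover of any model is a $\mu$-filtered colimit of $J$-covers in $\cA_\mu$.
A $\kappa$-split map is a $\mu$-filtered colimit of split monomorphisms, for which every functor has descent.
\v Cech nerves commute with these colimits, and so do totalizations, since $\mu$ is uncountable.
So the extension of $F$ has descent for both kinds of covers.
Extension is a left Kan extension along a full inclusion, so it is fully faithful and left adjoint to restriction.
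It preserves $\mu$-small limits because these commute with $\mu$-filtered colimits of spaces.

Let $g:C'\to C$ be $\mu$-small and let $Z$ be an object over $C'$.
Dependent products commute with base change, and $C$ is a colimit of representables, so we may assume $C=y(P)$.
Objects over $y(P)$ are sheaves on the models under $P$.
If $C'=y(Q)$ for a map $P\to Q$ in $\cA_\mu$, then in each of our $\infty$-toposes
\[ (g_*Z)(\Gamma)=Z(Q\sqcup_P\Gamma). \]
This preserves $\mu$-filtered colimits in $\Gamma$, so $g_*$ commutes with extension.
In general $C'$ is a retract of a $\mu$-small colimit of such representables, and $g_*Z$ is a retract of the corresponding $\mu$-small limit.

If $J$ is empty, then $F$ is the limit of its objectwise truncations.
Their extensions are truncated objects of $\cE$, so $iF$ is hypercomplete.
\end{proof}

\begin{lem}\label{lem:formers}
Let $h$ be a functor between $\infty$-toposes that preserves colimits, finite limits, and dependent products along the maps in a pullback-stable class $\mathcal K$.
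Then $h$ preserves all type formers applied to families in $\mathcal K$.
\end{lem}

\begin{proof}
Only $W$-types and localizations need an argument.
A $W$-type is the stable value of the transfinite initial chain of a polynomial functor.
The functor $h$ commutes with the polynomial functor, so it preserves this chain and its stable value.

Let $f:A\to B$ be a map between families in $\mathcal K$ over an object $I$.
Being $f$-local says that a map between dependent products along these families is an equivalence, so $h$ sends $f$-local objects to $hf$-local objects.
The unit $X\to L_fX$ lies in the strongly saturated class generated by the base changes of $f$ along maps to $I$.
So $h$ sends it to an $hf$-equivalence, and hence to an $hf$-localization.
\end{proof}

The site of $\cP$ has cardinality $\kappa$, so the next lemma is not an instance of the usual construction of universes.

\begin{lem}\label{lem:closure}
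The $\kappa$-small maps of $\cP$ form a local class that is closed under the type formers.
\end{lem}

\begin{proof}
The $\kappa$-compact objects are the retracts of $\kappa$-small colimits of representables.
By regularity of $\kappa$, they are exactly the objects that belong to some $\cP_\nu$ with $\nu<\kappa$ and are $\kappa$-compact there.
The site of $\cP_\nu$ has cardinality less than the inaccessible $\kappa$.
So the $\kappa$-compact objects of $\cP_\nu$ are the sheaves with $\kappa$-small values on $\cA_\nu$, and these are closed under the type formers.
In particular, the $\kappa$-compact objects of $\cP$ are closed under finite limits.

We claim that a map $g:C'\to C$ between $\kappa$-compact objects is $\mu$-small in $\cP_\mu$ for all sufficiently large regular $\mu<\kappa$.
Say $g$ is in $\cP_\nu$.
Up to homotopy, there are fewer than $\kappa$ maps $y(P)\to C$ with $P\in\cA_\nu$.
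So for large $\mu$ all the corresponding pullbacks of $g$ are $\mu$-compact.
Any map $y(Q)\to C$ with $Q\in\cA_\mu$ factors through one of these maps, since $C$ preserves $\nu$-filtered colimits.
Pullback along the resulting map $y(Q)\to y(P)$ preserves colimits and representables, which proves the claim.

Closure under a type former can be checked over a representable, where its input consists of finitely many maps between $\kappa$-compact objects.
Choose $\mu$ as in the claim for all of them.
The output computed in $\cP_\mu$ is $\kappa$-compact, and it is the output in $\cP$ by Lemmas~\ref{lem:extension} and~\ref{lem:formers}.

For locality, note that every covering sieve of $y(P)$ contains a $J$-cover.
An object over $y(P)$ is the colimit of its pullbacks to the \v Cech nerve of that cover.
This colimit is countable, so the object is $\kappa$-compact if its pullback to the cover is.
\end{proof}

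\subsection{The glued model}\label{sec:gluing}

Let $\cE'$ be $\cE$ if $J$ is nonempty, and the hypercompletion of $\cE$ if $J$ is empty.
In both cases, $i:\cP\to\cE'$ has the properties in Lemma~\ref{lem:extension}.

Let $\cG$ be the $\infty$-category of triples $(B,E,iB\to E)$ with $B\in\cP$ and $E\in\cE'$.
This is the Artin gluing along the right adjoint of $i$, so it is an $\infty$-topos.
Its finite limits and its colimits are computed componentwise, and its slice over $(\emptyset,1)$ is $\cE'$.

For $Y\in\cP$, put $\widetilde Y=(Y,iY,\mathrm{id})$.
The functor $Y\mapsto\widetilde Y$ preserves finite limits and colimits.
Since $i$ is fully faithful, we have
\[ \Map((B,E),\widetilde Y)\simeq\Map(E,iY). \]
So this functor is $i$ followed by the direct image of the open embedding of $\cE'$ in $\cG$.
The direct image of an embedding is fully faithful and preserves dependent products.
Hence $Y\mapsto\widetilde Y$ is fully faithful and preserves dependent products along $\kappa$-small maps.

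\begin{prop}\label{prop:model}
Fix a map $A\to T$ in $\cE'$.
There is a model of Homotopy Type Theory in $\cG$ with the following properties.
\begin{enumerate}
\item The closed types in $\UU_0$ are the objects $\widetilde Y$ with $Y$ a $\kappa$-compact object of $\cP$.
\item Over $(\emptyset,1)$, the family $A\to T$ is classified by $\UU_0$.
\item Every merely inhabited closed type has a closed element.
\item If $J$ is empty, then Whitehead's principle holds.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the standard model in $\cG$, with universes $\UU'_0,\UU'_1,\dots$.
Take $\UU'_0$ large enough to classify $A\to T$ and the images of all $\kappa$-small maps of $\cP$.
Let $\VV$ be the class of maps $(B',E')\to(B,E)$ classified by $\UU'_0$ such that $B'\to B$ is $\kappa$-small and
\[ iB'\longrightarrow iB\times_E E' \]
is an equivalence.
These conditions are stable under pullback and local.
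So $\VV$ is classified by a subobject $\UU_0$ of $\UU'_0$.

We check that $\VV$ is closed under the type formers.
Every object $(B,E)$ is covered by $(\emptyset,E)$ and $\widetilde B$, so it suffices to work over these.
Over $(\emptyset,E)$ the two extra conditions are vacuous, and we use the closure of $\UU'_0$.
Over $\widetilde B$, the maps in $\VV$ are exactly the images of the $\kappa$-small maps to $B$.
There we use Lemma~\ref{lem:closure}, and Lemma~\ref{lem:formers} for the functor $Y\mapsto\widetilde Y$.

Thus $\UU_0$ is a subtype of $\UU'_0$ defined by a mere proposition that the type formers preserve.
It inherits univalence, the codes for the type formers and their computation rules, and it is an element of $\UU'_1$.
We interpret the universes as $\UU_0,\UU'_1,\UU'_2,\dots$.
The two descriptions of $\VV$ above give (1) and (2).

If $(B,E)$ is merely inhabited, then so is $B$.
The initial model has no nontrivial $J$-covers, so $B$ has a global section, and this gives a global section of $(B,E)$.
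This proves (3).
If $J$ is empty, then $\cP$ and $\cE'$ are hypercomplete.
The components of an $\infty$-connected map of $\cG$ are $\infty$-connected, so $\cG$ is hypercomplete, proving (4).
\end{proof}

\begin{cor}\label{cor:constant}
Let $Y\in\cP$ be $\kappa$-compact.
Suppose that $A\to T$ is $\infty$-connected and $\widetilde Y$ is hypercomplete in the model, or that $A\to T$ is acyclic and $\widetilde Y$ is plus-local in the model.
Then every map $A\to iY$ in $\cE'$ factors through $T$.
\end{cor}

\begin{proof}
Restrict the hypothesis on $\widetilde Y$ to the slice over $(\emptyset,1)$, and apply it to the family $A\to T$ using property (2).
\end{proof}

\subsection{Reduced powers}\label{sec:powers}

Suppose now that the theory has a sort $D$ with a binary relation $<$.
Let $\Gamma\in\cA_\lambda$ be a model such that $D$ contains the ordinal $\kappa$ with its usual order.
For a model $\Gamma'$ under $\Gamma$, put
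\[ D_\infty(\Gamma')=\{d\in D(\Gamma') : \beta<d\text{ for all }\beta<\kappa\}. \]
This is functorial in $\Gamma'$.
The following lemma says that, in $\cE$, it is inhabited and has no minimal element.

\begin{lem}\label{lem:power}
For every $\Gamma'\in\cA_\lambda$ under $\Gamma$ and every $n$, there are a $\kappa$-split map $\Gamma'\to\Gamma''$ and elements $e_0,\dots,e_n\in D_\infty(\Gamma'')$ such that $e_l<e_k$ whenever $k<l$, and $e_k<d$ for all $d$ in the image of $D_\infty(\Gamma')$.
\end{lem}

\begin{proof}
Let $\Gamma''=\colim_{\beta<\kappa}(\Gamma')^{[\beta,\kappa)}$.
It has cardinality less than $\lambda$.
Each diagonal $\Gamma'\to(\Gamma')^{[\beta,\kappa)}$ is split by a projection, so $\Gamma'\to\Gamma''$ is $\kappa$-split.
Let $e_k$ be the class of the sequence $\gamma\mapsto\gamma+(n-k)$.
Each required inequality holds in all sufficiently large coordinates $\gamma$.
\end{proof}

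\section{Hypercompletion and homology localization}\label{sec:hyper}

In this section we prove the main theorem.
In Section~\ref{sec:labelled} we choose the theory and find an $\infty$-connected object of $\cE$.
In Section~\ref{sec:vanishing} we prove a vanishing result for well ordered labels.
In Section~\ref{sec:proof} we combine the two.

\subsection{Labelled complexes}\label{sec:labelled}

\begin{defn}
A \define{labelled complex} consists of a set $D$ with a binary relation $<$, a semi-simplicial set $H$, and a label $\ell(\sigma)\in D$ for each simplex $\sigma$, such that $\ell(\sigma)<\ell(\tau)$ whenever $\tau$ is a facet of $\sigma$.
\end{defn}

Let $\cA$ be the category of labelled complexes.
Let $Q_n$ be the free labelled complex on one $n$-simplex.
Let $P_n\subseteq Q_n$ be obtained by deleting that simplex, while keeping $D$ and $<$ unchanged.
We take $J$ to be the set of these inclusions, for $n\ge0$.
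So a $J$-cover attaches finitely many simplices, each with a label less than the labels of its facets, and it does not change $(D,<)$.

For an ordinal $\alpha\le\kappa$, let $\Gamma_\alpha$ be the labelled complex with $D=\alpha$ and no simplices.
Let $|H|\in\cP$ be the sheafification of $\Gamma\mapsto|H(\Gamma)|$.
It is a countable colimit of the representables $y(Q_n)$, so it is $\kappa$-compact.
The type we will use is the join
\[ X=S^2*|H|. \]
It is simply connected, and it comes with a map $s:S^2\to X$.

For $\Gamma'$ under $\Gamma_\kappa$, let $H_\infty(\Gamma')$ be the largest subcomplex of $H(\Gamma')$ whose labels all lie in $D_\infty(\Gamma')$.
Sheafifying its realization gives an object $|H_\infty|$ of $\cE$ over $T=y(\Gamma_\kappa)$, with a map to $i|H|$.

\begin{lem}\label{lem:connected}
The map $|H_\infty|\to T$ is $\infty$-connected.
\end{lem}

\begin{proof}
It suffices to show that every finite subcomplex $K\subseteq H_\infty(\Gamma')$, possibly empty, maps into $H_\infty$ through a cone after passing to a cover of $\Gamma'$.
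Apply Lemma~\ref{lem:power} with $n$ larger than the dimension of $K$.
Attach a vertex $v$ with label $e_0$.
Then, by induction on $q$, attach a simplex $\sigma*v$ with label $e_{q+1}$ for each $q$-simplex $\sigma$ of $K$.
One facet of $\sigma*v$ is $\sigma$, whose label comes from $D_\infty(\Gamma')$, and the others have label $e_q$.
So these attachments form a $J$-cover, and the cone $K*v$ maps to $H_\infty$.
\end{proof}

\subsection{A vanishing result}\label{sec:vanishing}

We write $C_*$ for simplicial chains with coefficients in $R$, with boundary $\partial$ and augmentation $\varepsilon$.
For a cosemisimplicial module, we write $\delta$ for the alternating sum of the cofaces.

\begin{lem}\label{lem:gaps}
Let $m\ge0$, and let $E_m^n$ be the free $R$-module on the subsets of $[n]$ with $m+1$ elements.
Then the cochain complex $(E_m^\bullet,\delta)$ is acyclic.
\end{lem}

\begin{proof}
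Such a subset is determined by the lengths $g_0,\dots,g_{m+1}\ge0$ of the gaps before, between and after its elements.
A coface increases one gap by $1$, and a gap of length $g$ is increased by $g+1$ consecutive cofaces.
So, up to a shift and the signs of the differentials of the factors, $E_m^\bullet$ is the tensor product of $m+2$ copies of the complex with basis $x_0,x_1,\dots$ and differential
\[ x_g\longmapsto\sum_{k=0}^{g}(-1)^k x_{g+1}. \]
This differential sends $x_g$ to $x_{g+1}$ for $g$ even, and to $0$ for $g$ odd.
So each factor is contractible.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $\alpha<\kappa$, and let $\Gamma^\bullet$ be a cosemisimplicial labelled complex under $\Gamma_\alpha$ whose latching maps, formed under $\Gamma_\alpha$, are $J$-covers.
Put $H^n=H(\Gamma^n)$.
Then there is no sequence of chains $z_n\in C_n(H^n)$ with $\varepsilon(z_0)=1$ and $\partial z_{n+1}=\delta z_n$ for all $n$.
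\end{prop}

\begin{proof}
Let $N_m$ be the finite set of simplices attached by the $m$-th latching map.
Since $\Gamma_\alpha$ has no simplices, the simplices of $H^n$ are the pairs $(I,c)$ with $\emptyset\ne I\subseteq[n]$ and $c\in N_{|I|-1}$.
The cofaces act only on $I$.
In particular, each $H^n$ is finite, and all labels lie in the well ordered set $\alpha$.

Let $K$ be the product total complex of $C_*(H^\bullet)$, so that $K_t=\prod_n C_{n+t}(H^n)$.
We show that $K$ is acyclic.
The map $\delta$ preserves labels and $\partial$ strictly increases them.
So the simplices with label at least $\beta$ define a subcomplex $K^{\ge\beta}$.

On $K^{\ge\beta}/K^{\ge\beta+1}$ the map $\partial$ is zero.
This complex is therefore a product, over the dimension $q$, of shifted direct sums of complexes $E_m^\bullet$, with one summand for each $q$-simplex in $N_m$ with label $\beta$.
It is acyclic by Lemma~\ref{lem:gaps}.

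Now consider the tower of surjections $(K/K^{\ge\beta})_{\beta\le\alpha}$, which starts at $0$ and ends at $K$.
Its successive kernels are acyclic.
At a limit ordinal $\beta$ we have
\[ K/K^{\ge\beta}=\lim_{\gamma<\beta}K/K^{\ge\gamma}, \]
because each $H^n$ is finite.
Given a cycle of $K$, we can thus choose compatible primitives of its images by transfinite induction.
So $K$ is acyclic.

A sequence as in the statement gives, after adjusting signs, a $0$-cycle of $K$ whose component in $C_0(H^0)$ has augmentation $1$.
But this component of a boundary lies in $\partial C_1(H^0)$, and so has augmentation $0$.
\end{proof}

\subsection{The main theorem}\label{sec:proof}

\begin{thm}\label{thm:main}
There is a model of Homotopy Type Theory with a closed, simply connected type in $\UU_0$ for which the following statement fails, for every $R$: there merely exists an $R$-cohomology isomorphism from this type to a hypercomplete type in $\UU_0$.
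\end{thm}

\begin{proof}
Let $A$ be the fiberwise join $S^2*|H_\infty|$ over $T$.
The map $A\to T$ is $\infty$-connected by Lemma~\ref{lem:connected}.
Take the model of Proposition~\ref{prop:model} for this map, and the closed type $\widetilde X$.
Suppose that the statement holds.
By properties (1) and (3), there is a map $\eta:X\to Y$ between $\kappa$-compact objects of $\cP$ such that, in the model, $\widetilde Y$ is hypercomplete and $\widetilde\eta$ is an $R$-cohomology isomorphism.

\smallskip
\emph{Step 1: the sphere $\eta s$ is null in $Y(\Gamma_\alpha)$ for some $\alpha<\kappa$.}
In $\cE$, the map $S^2\times T\to iY$ given by $\eta s$ factors through $A$.
By Corollary~\ref{cor:constant}, it factors through $T$.
So $S^2\to Y(\Gamma_\kappa)$ is null-homotopic.
We have $\Gamma_\kappa=\colim_{\alpha<\kappa}\Gamma_\alpha$, and $Y$ preserves $\kappa$-filtered colimits.
Hence $S^2\to Y(\Gamma_\alpha)$ is null-homotopic for some $\alpha<\kappa$.

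\smallskip
\emph{Step 2: the map $\eta$ induces isomorphisms on $R$-homology sheaves.}
Write $R[-]$ for the free sheaf of $R$-module spectra, and let $C$ be the cofiber of $R[X]\to R[Y]$.
Suppose that $M=\pi_nC$ is its lowest nonzero homotopy sheaf.
This sheaf is built from $X$, $Y$ and $R$ by finite limits and countable colimits, so it is $\kappa$-compact.
Thus $\widetilde M$ is an $R$-module in $\UU_0$.
Applying the hypothesis on $\widetilde\eta$ to it and taking global sections, we see that
\[ \Map(Y,K(M,n))\longrightarrow\Map(X,K(M,n)) \]
is an equivalence.
So its fiber $\Map(C,\Sigma^nM)$ is contractible.
But the truncation $C\to\Sigma^nM$ is not null.
Hence all homotopy sheaves of $C$ vanish.

\smallskip
\emph{Step 3: a hypercover.}
We work with presheaves on the $\kappa$-small models under $\Gamma_\alpha$.
The reduced chains of $S^2*|H(\Gamma)|$ form the double suspension of the cone of $\varepsilon:C_*(H(\Gamma))\to R$, and $s$ represents the class of $1\in R$.
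So the space $F(\Gamma)$ of null-homotopies of this class is the fiber over $1$ of the map
\[ \varepsilon:\Omega^\infty C_*(H(\Gamma))\longrightarrow R. \]
Let $F'(\Gamma)$ be the space of null-homotopies of its image in the reduced part of $R[Y](\Gamma)$.
By Step 2, $F\to F'$ becomes $\infty$-connected after sheafification.
By Step 1, $F'$ has a section over $\Gamma_\alpha$.
Let $Z$ be the fiber of $F\to F'$ over this section.
Its sheafification is $\infty$-connected, so every map $\partial\Delta^n\to Z(\Gamma)$ extends over $\Delta^n$ after a $J$-cover of $\Gamma$.

We construct $\Gamma^\bullet$ under $\Gamma_\alpha$, together with a point of the totalization of $Z(\Gamma^\bullet)$, by induction.
Suppose that both are defined in degrees less than $n$, and let $L^n$ be the latching object, with $L^0=\Gamma_\alpha$.
The partial point gives a map $\partial\Delta^n\to Z(L^n)$.
Choose a $J$-cover $L^n\to\Gamma^n$ over which it extends to $\Delta^n$, and choose such an extension.
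This defines both in degree $n$.

The image of the resulting point in the totalization of $F(\Gamma^\bullet)$ is represented by chains $z_n\in C_n(H^n)$ with $\varepsilon(z_0)=1$ and $\partial z_{n+1}=\delta z_n$.
This contradicts Proposition~\ref{prop:vanishing}.
\end{proof}

\begin{cor}\label{cor:main}
Each of the following statements about $\UU_0$ is independent of Homotopy Type Theory.
\begin{enumerate}
\item Every simply connected type has a hypercompletion.
\item Every simply connected type has an $R$-localization.
\item There is a reflective subuniverse that consists of hypercomplete types and contains $K(M,n)$ for all $R$-modules $M$ and all $n$.
\end{enumerate}
The same holds for (1) and (2) with arbitrary types in place of simply connected types.
\end{cor}

\begin{proof}
Each statement gives an $R$-cohomology isomorphism from every simply connected type to a hypercomplete type.
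For (1) and (2) this is Lemma~\ref{lem:units}, and for (3) it is the universal property of the unit.
So they fail in the model of Theorem~\ref{thm:main}.
They hold in the model in spaces, by Whitehead's theorem and \cite{Bou}.
\end{proof}

\section{The plus construction}\label{sec:plus}

Whitehead's principle makes hypercompletion trivial.
In this section we show that it does not make the plus construction available.
We use Section~\ref{sec:models} with $J$ empty, so that $\cP$ is a presheaf $\infty$-topos and $\cE'$ is hypercomplete.

\subsection{Towers of groups}

\begin{defn}
A \define{binate tower} consists of a group $G$, a set $D$ with a binary relation $<$, and, for each $d\in D$, subgroups $G_d^+\subseteq G_d\subseteq G$, a homomorphism $\varphi_d:G_d^+\to G_d$ and an element $u_d\in G_d$.
We require that $G_{d'}\subseteq G_d^+$ whenever $d<d'$, and that for all $h,h'\in G_d^+$
\[ [h,\varphi_d(h')]=1,\qquad h\,\varphi_d(h)=u_d^{-1}\varphi_d(h)\,u_d. \]
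\end{defn}

Binate towers are the models of a finitary essentially algebraic theory, and we let $\cA$ be their category.
The following argument is the standard one \cite{BDH,Var,Ber}.

\begin{lem}\label{lem:binate}
Let $k$ be a field and $n\ge1$.
If a homomorphism $f:L\to G_d^+$ is zero on $H_j(-;k)$ for $0<j<n$, then its composite with the inclusion $\iota:G_d^+\to G_d$ is zero on $H_j(-;k)$ for $0<j\le n$.
\end{lem}

\begin{proof}
The map $(a,b)\mapsto f(a)\,\varphi_d(f(b))$ is a homomorphism $L\times L\to G_d$, and its restriction to the diagonal is conjugate to $\varphi_df$.
Let $x\in H_n(L;k)$.
In the K\"unneth decomposition of the diagonal image of $x$, the map $f\times f$ kills all terms other than $x\otimes1$ and $1\otimes x$.
So $(\iota f)_*x+(\varphi_df)_*x=(\varphi_df)_*x$.
\end{proof}

\begin{lem}\label{lem:tower}
There is a binate tower $\Gamma\in\cA_\lambda$ with $D=\kappa+1$ such that $G_\kappa$ is nontrivial and $G$ has no nontrivial perfect subgroup.
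\end{lem}

\begin{proof}
Let $G$ be the group of permutations $g$ of $\Z^{\kappa+1}$ of the form
\[ g(f)(\beta)=f(\beta)+c_\beta(f|_{\beta}), \]
where $f|_\beta$ is the restriction to the coordinates less than $\beta$, and the functions $c_\beta:\Z^\beta\to\Z$ are arbitrary.
Every such formula defines a permutation, by transfinite induction.
Let $W_\beta$ be the subgroup defined by $c_\gamma=0$ for all $\gamma<\beta$.
Then $W_0=G$ and $W_{\kappa+1}=1$, each $W_\beta/W_{\beta+1}$ is abelian, and the chain is continuous at limit ordinals.
So a perfect subgroup lies in every $W_\beta$, and is trivial.

For $\beta\le\kappa+1$, let $G_\beta$ consist of the elements of $W_\beta$ that fix every $f$ with $f|_\beta\ne0$.
For $\beta\le\kappa$, put $G_\beta^+=G_{\beta+1}$, and let $u_\beta\in G_\beta$ add $1$ to $f(\beta)$ when $f|_\beta=0$.
For $h\in G_{\beta+1}$, the conjugate $h_n=u_\beta^nhu_\beta^{-n}$ is supported on the functions with $f|_\beta=0$ and $f(\beta)=n$.
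These sets are disjoint, so we can define $\varphi_\beta(h)=\prod_{n\ge1}h_n$.
This is a homomorphism to $G_\beta$ whose image commutes with $G_{\beta+1}$, and
\[ h\,\varphi_\beta(h)=\prod_{n\ge0}h_n=u_\beta^{-1}\varphi_\beta(h)\,u_\beta. \]
Finally, $u_\kappa\ne1$.
\end{proof}

\subsection{A group with no plus construction}

\begin{thm}\label{thm:plus}
There is a model of Homotopy Type Theory with Whitehead's principle in which the classifying type of a group in $\UU_0$ has no plus construction.
In particular, the existence of the modality of acyclic maps is independent of Homotopy Type Theory with Whitehead's principle.
\end{thm}

\begin{proof}
Let $X\in\cP$ send a binate tower to the classifying space of its group.
It preserves filtered colimits and has $\kappa$-small values on $\cA_{\omega_1}$, so it is $\kappa$-compact.
Let $\Gamma$ be as in Lemma~\ref{lem:tower}.
For $\Gamma'$ under $\Gamma$, let $N(\Gamma')$ be the subgroup generated by the groups $G_d$ with $d\in D_\infty(\Gamma')$.
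Notice that $u_\kappa\in N(\Gamma)$.
Let $A\in\cE'$ be the object over $T=y(\Gamma)$ associated to the presheaf $BN$.
It has a map to $iX$.

We claim that $A\to T$ is acyclic.
Given $\Gamma'$ and $n$, take $\Gamma''$ as in Lemma~\ref{lem:power}.
The map $N(\Gamma')\to N(\Gamma'')$ factors through
\[ G_{e_0}^+\subseteq G_{e_0}\subseteq G_{e_1}^+\subseteq G_{e_1}\subseteq\cdots\subseteq G_{e_n}. \]
By Lemma~\ref{lem:binate}, it is zero on $H_j(-;k)$ for $0<j\le n$ and every field $k$.
So the reduced homology sheaves of $A$ over $T$ vanish with coefficients in $\Q$ and in every $\Z/p$, and hence with coefficients in $\Z$.
The fiberwise suspension of $A$ is simply connected, so it is $\infty$-connected by the Hurewicz theorem \cite{CS}.
Since $\cE'$ is hypercomplete, the claim follows.

Take the model of Proposition~\ref{prop:model} for $A\to T$, and suppose that $\widetilde X$ merely has a plus construction.
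By properties (1) and (3), it comes from a map $\eta:X\to Y$ between $\kappa$-compact objects of $\cP$.
By Corollary~\ref{cor:constant}, the composite $A\to iX\to iY$ factors through $T$.
So $u_\kappa$ lies in the kernel of $G\to\pi_1Y(\Gamma)$.

On the other hand, $\eta$ is acyclic by Lemma~\ref{lem:units}.
Since $\cP$ consists of presheaves, $\eta$ is an acyclic map of spaces at every object of $\cA_\kappa$.
Acyclic maps are closed under filtered colimits, so $BG\to Y(\Gamma)$ is acyclic.
Its kernel on $\pi_1$ is a quotient of the fundamental group of an acyclic space, so it is perfect.
By Lemma~\ref{lem:tower}, this kernel is trivial, which contradicts $u_\kappa\neq1$.

For the last statement, recall that the modality exists in the model in spaces \cite{Hoy}, where Whitehead's principle holds.
\end{proof}

\section{Conclusions}

We have shown that hypercompletion, homology localization and the modality of acyclic maps cannot be constructed in Homotopy Type Theory, although they exist in every $\infty$-topos.
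In particular, these classes of maps cannot be proved to be generated by small families.
For truncated nilpotent types and subrings of $\Q$, localization at degree maps supplies the homology localization.
Without truncation, no construction can do so, even for simply connected types.

Our models do not satisfy propositional resizing, since the proposition $(\emptyset,1)$ is not in $\UU_0$.
We do not know whether resizing, or excluded middle, suffices to construct any of the three localizations.

\begin{thebibliography}{99}

\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980).

\bibitem{Ber} A.~J. Berrick, \emph{Universal groups, binate groups and acyclicity}, in: Group Theory (Singapore, 1987), de Gruyter, 1989.

\bibitem{Bou} A.~K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology 14 (1975).

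\bibitem{BdJR} U.~Buchholtz, T.~de Jong and E.~Rijke, \emph{Epimorphisms and acyclic types in univalent foundations}, J. Symb. Log.; arXiv:2401.14106.

\bibitem{Chr} J.~D. Christensen, \emph{Non-accessible localizations}, J. Topol. 17 (2024).

\bibitem{CORS} J.~D. Christensen, M.~Opie, E.~Rijke and L.~Scoccola, \emph{Localization in homotopy type theory}, Higher Structures 4 (2020); arXiv:1807.04155.

\bibitem{CS} J.~D. Christensen and L.~Scoccola, \emph{The Hurewicz theorem in homotopy type theory}, Algebr. Geom. Topol. 23 (2023).

\bibitem{DHI} D.~Dugger, S.~Hollander and D.~Isaksen, \emph{Hypercovers and simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. 136 (2004).

\bibitem{Hoy} M.~Hoyois, \emph{On Quillen's plus construction}, note, 2019.

\bibitem{KK} M.~Krasner and L.~Kaloujnine, \emph{Produit complet des groupes de permutations et probl\`eme d'extension de groupes I}, Acta Sci. Math. Szeged 13 (1950).

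\bibitem{LS} P.~L. Lumsdaine and M.~Shulman, \emph{Semantics of higher inductive types}, Math. Proc. Cambridge Philos. Soc. 169 (2020).

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem{Moe} I.~Moerdijk, \emph{A model for intuitionistic non-standard arithmetic}, Ann. Pure Appl. Logic 73 (1995).

\bibitem{RSS} E.~Rijke, M.~Shulman and B.~Spitters, \emph{Modalities in homotopy type theory}, Log. Methods Comput. Sci. 16 (2020).

\bibitem{Rob} D.~M. Roberts, \emph{The weak choice principle WISC may fail in the category of sets}, Studia Logica 103 (2015).

\bibitem{Sch} P.~Scholze, \emph{Lectures on Condensed Mathematics}, lecture notes on joint work with D.~Clausen, 2019.

\bibitem{Sco} L.~Scoccola, \emph{Nilpotent types and fracture squares in homotopy type theory}, Math. Structures Comput. Sci. 30 (2020).

\bibitem{Shu15} M.~Shulman, \emph{Univalence for inverse diagrams and homotopy canonicity}, Math. Structures Comput. Sci. 25 (2015).

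\bibitem{Shu19} M.~Shulman, \emph{All $(\infty,1)$-toposes have strict univalent universes}, arXiv:1904.07004.

\bibitem{UFP} The Univalent Foundations Program, \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}, Institute for Advanced Study, 2013.

\bibitem{Var} K.~Varadarajan, \emph{Pseudo-mitotic groups}, J. Pure Appl. Algebra 37 (1985).

\end{thebibliography}

\end{document}
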